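# Factorize by Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli, Faggian, and Guerrieri proved that the union of two factorizing rewrite relations factorizes whenever two local conditions, the linear swaps, hold. We give a simpler proof of their theorem, with the same hypotheses and the same conclusion.

The original proof introduces an auxiliary reduction and relies on Hindley's strong postponement lemma. Ours needs neither. Among the objects that can be reached by a factorized sequence, we take the largest set closed under essential steps, and check that no step can leave it. The argument takes a few lines from the definitions and uses each hypothesis once. It also covers any number of modules, and swaps that erase the essential step.

## 1 Introduction

A calculus is often assembled from several reductions, typically $\beta$ together with rules for additional operators. One would then like to deduce its operational properties from those of its pieces, called *modules*. This paper concerns the basic result of this kind for factorization.

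**Factorization.** Suppose that the steps of a rewriting system come in two kinds, *essential* and *inessential*, such as head and non-head steps in the $\lambda$-calculus. The system *factorizes* if whatever can be reached from an object can also be reached by doing essential steps first and inessential steps afterwards.

**Modular Factorization.** The main theorem of Accattoli, Faggian, and Guerrieri [2, Theorem 3.4] says that factorization passes from two modules to their union under two *linear swap* conditions. These allow an essential step of one module to move ahead of an inessential step of the other, at the price of turning the latter into an arbitrary sequence of steps of its own module. No termination or confluence is assumed. All the case studies in [2] rest on this theorem, and it has since been applied to the bang calculus [4] and to the computational core [5].

**Contributions of this Paper.** We prove the theorem by exhibiting an *invariant*. Fix an object $t$, and let $F$ be the set of objects reached from $t$ by a factorized sequence. Take a subset of $F$ that is closed under essential steps, and add to it all its reducts in one module. Then:

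- the new set is still inside $F$, because the module factorizes;
- the new set is still closed under essential steps, because of the swap.

So the *largest* such subset gains nothing from either module, and must already contain every reduct of $t$. Sect. 3 gives the full proof, which relies on no result from the literature.

**Related Work.** The closest work is [2], which contains the only earlier proof of this statement that we know of. We compare the two proofs in Sect. 5. Their common ingredient is the observation that a linear swap can be iterated [2, Lemma 3.3], which we reprove in one line. The swap condition goes back to Accattoli [1], who used it together with termination hypotheses.

Van Oostrom [11] studies factorization as a form of commutation, which opens it to decreasing diagrams [10]. A proof along that route would rest on the decreasing diagrams theorem, itself a generalization of Hindley's lemma [6].

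The general ideas behind our proof are classical. Showing that a set lies in the largest invariant by checking that it is an invariant is coinduction, in the sense of Tarski's fixed point theorem [9]. Operators that preserve invariants are familiar from up-to techniques, see Pous [7]. Calculating with relations, and with images of sets, in place of rewriting diagrams is the method of Struth [8] and of Desharnais, Möller, and Struth [3]. Our contribution is the choice of an invariant for modular factorization, and the resulting proof.

## 2 Preliminaries

**Basics.** All relations are binary relations on a fixed set $A$. We write $R\cdot S$ for composition (first $R$, then $S$), $R^n$ for the $n$-fold composition of $R$, $R^=$ for its reflexive closure, and $R^*=\bigcup_{n\ge 0}R^n$ for its reflexive-transitive closure. The *image* of a set $X\subseteq A$ under $R$ is

$$X\cdot R \;:=\; \{\,u \mid s\mathrel{R}u \text{ for some } s\in X\,\}.$$

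Images and compositions are monotone in both arguments. Since $(X\cdot R)\cdot S=X\cdot(R\cdot S)$, we omit parentheses.

**Factorization.** Let $\mathsf e$ and $\mathsf i$ be two relations, whose pairs are called essential and inessential steps. Their union *factorizes* if

$$(\mathsf e\cup\mathsf i)^*\;\subseteq\;\mathsf e^*\cdot\mathsf i^*. \tag{Factorization}$$

**Closed Sets.** A set $X$ is *$R$-closed* if $X\cdot R\subseteq X$, that is, if no $R$-step leaves it. Then no sequence of $R$-steps leaves it either, so $X\cdot R^*=X$. Any union of $R$-closed sets is $R$-closed, because a step that starts in one of them ends in the same one.

## 3 Modularizing Factorization, by an Invariant

In this section we fix two modules

$$\alpha=\mathsf e_\alpha\cup\mathsf i_\alpha \qquad\text{and}\qquad \gamma=\mathsf e_\gamma\cup\mathsf i_\gamma,$$

where $\mathsf e_\alpha,\mathsf i_\alpha,\mathsf e_\gamma,\mathsf i_\gamma$ are arbitrary relations on $A$. The essential and inessential steps of the compound system are $\mathsf e:=\mathsf e_\alpha\cup\mathsf e_\gamma$ and $\mathsf i:=\mathsf i_\alpha\cup\mathsf i_\gamma$.

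**Issues.** The linear swap $\mathsf i_\alpha\cdot\mathsf e_\gamma\subseteq\mathsf e_\gamma\cdot\alpha^*$ moves one essential step to the left, but it may create many new ones, which have to be moved in turn. Neither the length of a sequence nor its number of misplaced steps need decrease. What saves the situation is that the new steps all belong to a *single* module. The next example shows that a proof has to use this.

**Example 3.1 (Modules cannot be mixed).** Let $A=\{t,s,u\}$, with

$$\mathsf i_\alpha=\{(t,s)\},\qquad \mathsf e_\gamma=\{(t,t),(s,u)\},\qquad \mathsf e_\alpha=\mathsf i_\gamma=\emptyset .$$

Each module has steps of only one kind, so it factorizes. Moreover, $\mathsf i_\gamma\cdot\mathsf e_\alpha$ is empty, and $\mathsf i_\alpha\cdot\mathsf e_\gamma=\{(t,u)\}\subseteq\mathsf e_\gamma\cdot(\alpha\cup\gamma)^*$ thanks to the loop on $t$. Yet the union does not factorize: $t$ reduces to $u$, while $\{t\}\cdot\mathsf e^*\cdot\mathsf i^*=\{t,s\}$.

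**The Invariant.** We therefore let the modules act one at a time, and we let them act on an $\mathsf e$-closed set. Such a set absorbs every essential step that reaches the front of a sequence, so these steps never have to be counted.

**Theorem 3.2 (Modular factorization [2]).** *Assume that both modules factorize,*

$$\alpha^*\subseteq\mathsf e_\alpha^*\cdot\mathsf i_\alpha^* \qquad\text{and}\qquad \gamma^*\subseteq\mathsf e_\gamma^*\cdot\mathsf i_\gamma^*,$$

*and that they satisfy the linear swaps*

$$\mathsf i_\alpha\cdot\mathsf e_\gamma\subseteq\mathsf e_\gamma\cdot\alpha^* \qquad\text{and}\qquad \mathsf i_\gamma\cdot\mathsf e_\alpha\subseteq\mathsf e_\alpha\cdot\gamma^*.$$

*Then their union factorizes:* $(\alpha\cup\gamma)^*\subseteq\mathsf e^*\cdot\mathsf i^*$.

*Proof.* Fix $t\in A$ and put $F:=\{t\}\cdot\mathsf e^*\cdot\mathsf i^*$. Let $X$ be the largest $\mathsf e$-closed subset of $F$, that is, the union of all of them. Since $\{t\}\cdot\mathsf e^*$ is one such subset, $t\in X$. We show that $Y:=X\cdot\alpha^*$ is another.

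- **$Y$ is a subset of $F$.** As $\alpha$ factorizes and $X$ is $\mathsf e$-closed,
$$Y\;\subseteq\;X\cdot\mathsf e_\alpha^*\cdot\mathsf i_\alpha^*\;=\;X\cdot\mathsf i_\alpha^*\;\subseteq\;F\cdot\mathsf i^*\;=\;F. \tag{1}$$

- **$Y$ is $\mathsf e$-closed.** It is $\mathsf e_\alpha$-closed because $\mathsf e_\alpha\subseteq\alpha$. As for $\mathsf e_\gamma$, swapping $n\geq 0$ times gives $\mathsf i_\alpha^n\cdot\mathsf e_\gamma\subseteq\mathsf e_\gamma\cdot(\alpha^*)^n\subseteq\mathsf e_\gamma\cdot\alpha^*$. Using in turn (1), this inclusion, and the $\mathsf e$-closedness of $X$,
$$Y\cdot\mathsf e_\gamma\;\subseteq\;X\cdot\mathsf i_\alpha^*\cdot\mathsf e_\gamma\;\subseteq\;X\cdot\mathsf e_\gamma\cdot\alpha^*\;\subseteq\;X\cdot\alpha^*\;=\;Y. \tag{2}$$

By maximality $Y\subseteq X$, so $X$ is $\alpha$-closed. Symmetrically, $X$ is $\gamma$-closed. Hence $\{t\}\cdot(\alpha\cup\gamma)^*\subseteq X\subseteq F$. ∎

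The invariant can also be described explicitly: $X$ consists of the objects $s$ such that $\{s\}\cdot\mathsf e^*\subseteq F$.

## 4 Extensions: Many Modules and Erasing Swaps

The definition of $X$ does not mention the modules, so their number plays no role. Moreover, in (2) the essential step is absorbed by $X$, so it may as well change module or disappear during a swap. This gives the following statement.

**Proposition 4.1 (Families of modules).** *Let $\rho_k=\mathsf e_k\cup\mathsf i_k$, for $k\in K$, be any family of relations on $A$, and let $\mathsf e:=\bigcup_k\mathsf e_k$ and $\mathsf i:=\bigcup_k\mathsf i_k$. Then $\mathsf e\cup\mathsf i$ factorizes if, for every $k\in K$:*

1. *Factorization of the module:* $\rho_k^*\subseteq\mathsf e^*\cdot\mathsf i_k^*$.
2. *Erasing swap:* $\mathsf i_k\cdot\mathsf e\subseteq\mathsf e^=\cdot\rho_k^*$.

*Proof.* Take $t$, $F$, and $X$ as in the proof of Theorem 3.2. Fix $k$ and let $Y:=X\cdot\rho_k^*$. By hypothesis 1,

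$$Y\subseteq X\cdot\mathsf e^*\cdot\mathsf i_k^*=X\cdot\mathsf i_k^*\subseteq F.$$

Hypothesis 2 and $\mathsf i_k\subseteq\rho_k$ give $\mathsf i_k\cdot\mathsf e^=\subseteq\mathsf e^=\cdot\rho_k^*$, and iterating this gives $\mathsf i_k^*\cdot\mathsf e^=\subseteq\mathsf e^=\cdot\rho_k^*$. Thus

$$Y\cdot\mathsf e\subseteq X\cdot\mathsf i_k^*\cdot\mathsf e\subseteq X\cdot\mathsf e^=\cdot\rho_k^*=Y.$$

By maximality $Y\subseteq X$. So $X$ is $\rho_k$-closed for every $k$, and $\{t\}\cdot(\mathsf e\cup\mathsf i)^*\subseteq X\subseteq F$. ∎

The inclusion $\mathsf i_k\cdot\mathsf e_k\subseteq\rho_k^*$ always holds, so hypothesis 2 only has to be tested against the essential steps of the *other* modules. In particular, Theorem 3.2 is an instance of the proposition.

## 5 Conclusions and Discussions

**Comparing the Two Proofs.** The proof in [2] has six stages:

1. iterate the linear swaps (Lemma 3.3 there);
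2. replace $\mathsf i$ by the auxiliary reduction $\mathsf i_\alpha^*\cup\mathsf i_\gamma^*$;
3. show by cases that this reduction strongly postpones after $\mathsf e$, invoking the factorization of a module in every case;
4. obtain postponement from Hindley's lemma (Lemma 2.4), whose usual proof tiles a diagram by two inductions;
5. transfer postponement back to $\mathsf i$ (Property 2.3);
6. convert postponement into factorization (Lemma 2.2).

Our proof keeps the first stage and replaces the other five with the definition of $X$ and the chains (1) and (2). The only other induction it uses is the fact that a set closed under steps is closed under sequences of steps.

**Where the Saving Comes From.** One could shorten the original by unfolding and merging its lemmas. It would still carry a block of inessential steps across a sequence of essential ones, factorize what comes out after each crossing, and repeat this for every block.

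In our proof the output of a swap is not factorized again. The set $Y$ has two descriptions, $X\cdot\alpha^*$ and $X\cdot\mathsf i_\alpha^*$, and factorization of $\alpha$ is used only to show that they agree. The left-hand side of the linear swap matches the second description, and its right-hand side matches the first. This explains why a swap may produce arbitrary steps of its own module, essential ones included, without any termination hypothesis.
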